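\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\disp}{\mathrm{disp}}

\title{The minimal dispersion without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Litvak's upper bounds for the minimal dispersion
in the cube and on the torus. No finite family of test boxes is constructed.
The bound for the cube follows from Markov's inequality and a comparison of
the volumes of two simplices.
\end{abstract}

{\small
\noindent{\bf AMS 2010 Classification:} primary: 52B55, 52A23; secondary: 60D05.\\
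\noindent{\bf Keywords:} dispersion, largest empty box, random points, torus
}

\section{Introduction and main results}

This note concerns the number of points needed to meet every axis parallel
box of volume greater than $\eps$ in the $d$-dimensional unit cube. The
question goes back to Rote and Tichy \cite{RT}, and we are interested in
bounds that are uniform in both $\eps$ and $d$. Litvak \cite{Lit} obtained
such bounds for random points by approximating all large boxes with a
carefully designed finite family. We show that the approximation can be
omitted. One large empty box contains many slightly smaller empty boxes.
If ``many'' is measured by volume in the $2d$-dimensional space of all boxes,
a first moment estimate finishes the proof.

\subsection{Notations}

We write $|A|$ for the Lebesgue measure of $A$ in its ambient space.
A {\it box} is a product $\prod_{i=1}^d[a_i,b_i)$ contained in $Q_d=[0,1]^d$.
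The {\it dispersion} $\disp(P)$ of a finite set $P\subset Q_d$ is the supremum
of the volumes of boxes disjoint from $P$. Its infimum over $n$-point sets is
the {\it minimal dispersion} $\disp^*(n,d)$, and $N(\eps,d)$ is the least $n$
with $\disp^*(n,d)\le\eps$.

Throughout, $X_n$ is a set of $n$ independent points uniformly distributed
in $Q_d$. Thus $N(\eps,d)\le n$ as soon as $\Prob(\disp(X_n)>\eps)<1$.
The letter $C$ stands for an absolute constant.

\subsection{Known results}

Rudolf \cite{Rud} showed that $Cd\eps^{-1}\ln(1/\eps)$ uniform random points
suffice for $\eps\le1/2$; this also follows from VC theory \cite{BEHW}.
The main theorem of \cite{Lit}, stated as Theorem~\ref{main} below,
improves this bound. Its proof orders the sides of a box by length,
divides them into dyadic groups, and discretizes each group separately.
Two such constructions are needed, one for each range of $\eps$.

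Litvak and Livshyts \cite{LL} then proved, again with uniform random points, that
\begin{equation}\label{ll}
  N(\eps,d)\le 12e\,\frac{4d\ln\ln(8/\eps)+\ln(1/\eps)}{\eps}
  \qquad (d\ge2,\ \eps\le 1/2).
\end{equation}
This is the work closest to ours, and it contains the simplest earlier proof
of Theorem~\ref{main} that we know. In logarithmic coordinates the shapes
of boxes of volume $\eps$ form a simplex. In \cite{LL} this simplex is covered
by small negative homothets of itself, using an estimate of Rogers and Zong
\cite{RZ}. A lattice of positions is then built and counted for each of the
resulting shapes, and the union bound is applied.

By a result of Hinrichs, Krieg, Kunsch, and Rudolf \cite{HKKR}, for small
$\eps$ the number of uniform random points must be at least of order
$(d+\ln(1/\eps))/\eps$. Other point sets can do better. Arman and Litvak
\cite{AL} removed the summand $\ln(1/\eps)$ from (\ref{ll}) by adding a point
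to each test box of \cite{LL} missed by the sample. Bukh and Chao \cite{BC}
proved $N(\eps,d)\le Cd^2\eps^{-1}\ln d$. For large $\eps$, bounds logarithmic
in $d$ were obtained in \cite{Sos,UV,Lit}. Recently Wengiel \cite{W} improved
all of these bounds and found the order of $N(d^{-\alpha},d)$ for each fixed
$\alpha>0$. We refer to \cite{W} for lower bounds as well.

\subsection{New results}

Our contribution is a direct proof of the following estimate. We obtain no new
order of growth for $N(\eps,d)$, and we use none of the results quoted above.

\begin{thm}\label{tail}
Let $d,n\ge1$ and $\eps\in(0,1)$. Then
$$
  \Prob\big(\disp(X_n)>\eps\big)\le
  \frac{1}{\eps^2}\left(2\ln\frac2\eps\right)^{2d}e^{-n\eps/2}.
$$
\end{thm}

Solving for $n$ gives both parts of \cite[Theorem~1.1]{Lit}, together with
its assertion about random points.

\begin{thm}[Litvak]\label{main}
Let $d\ge2$ and $\eps\in(0,1/2]$. Then, with $C=49$,
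\begin{align*}
 (i)\qquad N(\eps,d)&\le \frac{C\ln d}{\eps}\,\ln\frac1\eps
     &&\mbox{if }\ \eps\le e^{-d},\\
 (ii)\qquad N(\eps,d)&\le \frac{Cd}{\eps}\,\ln\ln\frac2\eps
     &&\mbox{if }\ \eps\ge e^{-d}.
\end{align*}
In both cases, if $n$ is the integer part of the right-hand side, then
$\disp(X_n)\le\eps$ with probability at least $1-\eps e^{-d}$.
\end{thm}

Theorem~\ref{tail} also implies (\ref{ll}) with smaller constants, see
Remark~\ref{remll}. Applied to coordinate projections, it gives the bound
for large $\eps$ from \cite[Theorem~1.2]{Lit}.

\begin{thm}[Litvak]\label{large}
Let $d\ge2$ and $(\ln d)/d\le\eps\le1/2$. Then
$$
  N(\eps,d)\le\frac{17\ln d}{\eps^2}\,\ln\frac1\eps .
$$
\end{thm}

The general principle behind our proof is classical. Robbins \cite{Rob}
computed the expected measure of a random set by Fubini's theorem, and Rogers
\cite{Rog} used the expected uncovered volume to construct coverings.
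Shrinking each side of a box in proportion to its length is a step in
\cite{LL}, where, as mentioned, a simplex also appears. What we add is to treat
position and shape together. A box is described by the distances from its $2d$
facets to the corresponding facets of the cube. In these coordinates all large
boxes lie in one simplex, while the large sub-boxes of a given box contain another.

\subsection{Dispersion on the torus}

A {\it periodic box} is a product of $d$ sets, the $i$th of which is either
$(a_i,b_i)$ with $0\le a_i<b_i\le1$, or $[0,1]\setminus[b_i,a_i]$ with
$0\le b_i<a_i\le1$. Replacing boxes by periodic boxes in the definitions above
gives $\wt{\disp}(P)$ and $\wt N(\eps,d)$. Ullrich \cite{MU} proved that
$\wt N(\eps,d)\ge d/\eps$, and upper bounds were obtained in
\cite{Rud,Lit,LL,AL}. Our argument recovers both parts of
\cite[Theorem~1.4]{Lit}.

\begin{thm}\label{torus}
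Let $d\ge2$, $n\ge1$, and $\eps\in(0,1/2]$. Then
$$
  \Prob\big(\wt{\disp}(X_n)>\eps\big)\le\frac{(4d)^{2d}}{\eps^2}\,e^{-n\eps/2}.
$$
Consequently,
$$
  \wt N(\eps,d)\le\frac{35\ln d}{\eps}\,\max\left\{d,\,\ln\frac1\eps\right\},
$$
and if $n$ is the integer part of the right-hand side, then
$\wt{\disp}(X_n)\le\eps$ with probability at least $1-\eps(4d)^{-d}$.
\end{thm}

\section{Parameters of boxes and a probability lemma}

We call $z=(x,y)\in\R^d\times\R^d$ a {\it parameter} if all the numbers
$\ell_i=1-x_i-y_i$ belong to $(0,1]$. For a parameter $z$ put
$$
  B(z)=\prod_{i=1}^d\,(x_i,\,1-y_i),\qquad\mbox{so that}\qquad
  |B(z)|=\prod_{i=1}^d\ell_i .
$$
The parameters with $z\ge0$ (coordinatewise) describe exactly the interiors of
boxes of positive volume. Other parameters are needed only for the torus.
For them we reduce $B(z)$ modulo $1$ to a subset of $[0,1)^d$. This preserves
its volume, since $\ell_i\le1$.

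The following lemma takes the place of the union bound.

\begin{lemma}\label{markov}
Let $T\subset\R^{2d}$ be a Borel set of parameters with $|B(z)|\ge\eps/2$ for all
$z\in T$, and let $E=\{z\in T\mid B(z)\cap X_n=\emptyset\}$. Then for every $v>0$,
$$
  \Prob\big(|E|\ge v\big)\le\frac{|T|}{v}\,e^{-n\eps/2}.
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, $\E\,|E|=\int_T(1-|B(z)|)^n\,dz\le|T|\,e^{-n\eps/2}$.
Now apply Markov's inequality.
\end{proof}

\section{Volume of sets of parameters}

Consider the simplex
$$
  S=\Big\{(s,t)\in[0,\infty)^d\times[0,\infty)^d\ \Big|\
     \sum_{i=1}^d(s_i+t_i)\le1\Big\}.
$$

\begin{prop}\label{simplex}
For every parameter $z$ there is a simplex $S_z$ of volume $4^{-d}|B(z)|^2|S|$
such that each $w\in S_z$ is a parameter satisfying
$$
  w\ge z,\qquad B(w)\subset B(z),\qquad |B(w)|\ge|B(z)|/2 .
$$
\end{prop}

\begin{proof}
Let $z=(x,y)$ and let $S_z$ be the image of $S$ under the affine map
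$$
  (s,t)\longmapsto w=\Big(\big(x_i+\tfrac12\ell_is_i\big)_{i\le d},\
                          \big(y_i+\tfrac12\ell_it_i\big)_{i\le d}\Big).
$$
Its determinant is $\prod_i(\ell_i/2)^2=4^{-d}|B(z)|^2$. The side lengths
corresponding to $w$ are $\ell_i(1-(s_i+t_i)/2)\in(0,1]$, so $w$ is a parameter.
Clearly $w\ge z$, hence $B(w)\subset B(z)$. Finally,
\[
  \frac{|B(w)|}{|B(z)|}=\prod_{i=1}^d\Big(1-\frac{s_i+t_i}2\Big)
  \ge1-\sum_{i=1}^d\frac{s_i+t_i}2\ge\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Let $T$ be the set of all parameters $z\ge0$ with $|B(z)|\ge\eps/2$, and let $E$
be as in Lemma~\ref{markov}. Every $(x,y)\in T$ satisfies
$$
  \frac\eps2\le\prod_{i=1}^d(1-x_i-y_i)\le\exp\Big(-\sum_{i=1}^d(x_i+y_i)\Big).
$$
Hence $T\subset\ln(2/\eps)\,S$, and $|T|\le(\ln(2/\eps))^{2d}\,|S|$.

If $\disp(X_n)>\eps$, then there is a parameter $z\ge0$ with $|B(z)|>\eps$ and
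$B(z)\cap X_n=\emptyset$. By Proposition~\ref{simplex} we have $S_z\subset E$,
so $|E|\ge v:=4^{-d}\eps^2|S|$. By Lemma~\ref{markov},
\[
  \Prob\big(\disp(X_n)>\eps\big)\le\frac{|T|}{v}\,e^{-n\eps/2}
  \le\frac1{\eps^2}\left(2\ln\frac2\eps\right)^{2d}e^{-n\eps/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=\ln(1/\eps)$ and $H=d\ln(2\ln(2/\eps))+L$. Since $2\ln4>e$, we have
$H\ge d+L$. The bound in Theorem~\ref{tail} equals $e^{2H-n\eps/2}$.
If $n\ge\lfloor7H/\eps\rfloor$, then $n\ge6H/\eps$, and this bound is at most
$e^{-H}\le\eps e^{-d}$. It remains to estimate $H$.

(i) If $L\ge d\ge2$, then $2\ln(2/\eps)=2L+2\ln2\le eL$. Using $\ln(eu)\le u$, we get
$$
  H\le d\ln d+d\ln(eL/d)+L\le L\ln d+2L\le4L\ln d .
$$

(ii) If $L\le d$, then, since $\ln\ln(2/\eps)\ge\ln\ln4>0.3$,
\[
  H\le d\,\big(\ln\ln(2/\eps)+\ln2+1\big)\le7d\ln\ln(2/\eps).\qedhere
\]
\end{proof}

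\begin{rem}\label{remll}
We have shown that $N(\eps,d)\le7H/\eps$. As $2\ln(2/\eps)\le\ln^2(8/\eps)$, this gives
$$
  N(\eps,d)\le7\,\frac{2d\ln\ln(8/\eps)+\ln(1/\eps)}{\eps},
$$
which implies (\ref{ll}), again with uniform random points.
\end{rem}

In the proof of Theorem~\ref{tail} the factor $|S|=1/(2d)!$ cancels. On the
torus a long side can start anywhere, so the cancellation is lost. This accounts
for the term $d\ln d$.

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $T$ be the set of all parameters $z=(x,y)$ with $x\in[0,2]^d$ and
$|B(z)|\ge\eps/2$, and let $E$ be as in Lemma~\ref{markov}. For a given $x$, each
$y_i$ is confined to an interval of length one, so $|T|\le2^d$.

Suppose that $X_n$ misses a periodic box of volume greater than $\eps$. This box
contains a set $B(z)$ of the same volume with $x\in[0,1]^d$: take $x_i=a_i$, and
take $y_i=1-b_i$ if $a_i<b_i$ and $y_i=-b_i$ otherwise. Passing from $z$ to a point
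of $S_z$ increases each $x_i$ by at most $1/2$. Hence $S_z\subset E$ and
$|E|\ge4^{-d}\eps^2/(2d)!$. By Lemma~\ref{markov}, this has probability at most
$8^d(2d)!\,\eps^{-2}e^{-n\eps/2}$. Since $(2d)!\le d^d(2d)^d$, the first
claim follows.

The bound just proved equals $e^{2\wt H-n\eps/2}$, where
$$
  \wt H=d\ln(4d)+\ln(1/\eps)\le5\max\{d,\ln(1/\eps)\}\ln d .
$$
For $n\ge\lfloor7\wt H/\eps\rfloor\ge6\wt H/\eps$ it is at most
$e^{-\wt H}=\eps(4d)^{-d}$.
\end{proof}

We finish with large $\eps$. The reduction below, in which the points are moved
away from the boundary so that long sides can be ignored, is due to Litvak
\cite{Lit} and is implicit in \cite{Sos,UV}. Our only change is to use
Theorem~\ref{tail} in place of a net.

\begin{proof}[Proof of Theorem~\ref{large}]
Put $M=\eps^{-1}\ln(1/\eps)>1$ and $m=\min\{d,\lfloor M\rfloor\}$. Let
$n=\lceil16M\eps^{-1}\ln d\rceil$, so that $n\le17M\eps^{-1}\ln d$. The assumptions give
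$$
  2\ln(2/\eps)\le2\ln(3d)\le d^2\qquad\mbox{and}\qquad
  \eps^{-2}=e^{2\eps M}\le d^{2M}.
$$
Apply Theorem~\ref{tail} in dimension $m$ to each of the $\binom dm\le d^m$
projections of $X_n$ onto $m$ coordinates. The probability that one of them has
dispersion greater than $\eps$ is at most
$$
  d^m\,d^{2M}\,d^{4m}\,e^{-n\eps/2}\le d^{7M}d^{-8M}<1/d .
$$
Fix a realization for which all these projections have dispersion at most $\eps$.
For $p\in Q_d$ let $\phi(p)$ be obtained by replacing each coordinate of $p$ with
the nearest point of $[\eps,1-\eps]$. The set $\phi(X_n)$ has at most $n$ points,
so it suffices to show that it meets every box $B=\prod_i[a_i,b_i)$ with $|B|>\eps$.

If $B$ has $k$ sides of length at most $1-\eps$, then $\eps<e^{-k\eps}$, so $k\le m$.
Choose a set $A$ of $m$ indices that includes the indices of these sides. Since
$\prod_{i\in A}(b_i-a_i)>\eps$, some $p\in X_n$ satisfies $p_i\in[a_i,b_i)$ for all
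$i\in A$. For such $i$ we have $b_i-a_i>\eps$, hence $b_i>\eps$ and $a_i<1-\eps$.
Therefore raising $p_i$ to $\eps$, or lowering it to $1-\eps$, keeps it in
$[a_i,b_i)$. For $i\notin A$ we have $b_i-a_i>1-\eps$, hence
$[\eps,1-\eps]\subset[a_i,b_i)$. Thus $\phi(p)\in B$.
\end{proof}

\end{document}
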